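\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Pretty good state transfer via potential: a short proof by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eisenberg, Kempton and Lippner proved that any two cospectral nodes of a graph can be made to admit pretty good state transfer by attaching a path and adding a potential. We give a short proof that uses only Kronecker's approximation theorem and textbook algebra. One Schur complement formula determines the relevant polynomials, and attaching a path amounts to taking a union of two sets of poles. The proof gives a stronger result: a potential on the two cospectral nodes alone always suffices, for all path lengths in an infinite arithmetic progression.
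\end{abstract}

\section{Introduction}

A network of coupled spins can serve as a channel for quantum information, as Bose~\cite{Bose} observed. With $XX$ couplings, a single excitation evolves under $e^{itH}$, where $H$ is the adjacency matrix of the network plus a diagonal \emph{potential} representing a magnetic field. Since the excitation is rarely carried exactly from one node to another, one studies the following relaxation~\cite{Godsil,VZ}.

\begin{definition}
A real symmetric matrix $H$ has \emph{pretty good state transfer} (PGST) between $u$ and $v$ if $\limsup_{t\to\infty}|e^{itH}(u,v)|=1$.
\end{definition}

Transcendental weights were used to induce PGST in graphs with an involution by Kempton, Lippner and Yau~\cite{KLY}, and in strongly regular graphs by Godsil, Guo, Kempton and Lippner~\cite{GGKL}. Eisenberg, Kempton and Lippner~\cite{EKL} then treated an arbitrary graph $G$ with cospectral nodes $u,v$. Their gluing theorem \cite[Theorem 4.5]{EKL} assumes that $0$ is not an eigenvalue of $G\setminus\{u,v\}$. It says that a transcendental potential on $u$ and $v$ induces PGST either in $G$ or in infinitely many of the graphs obtained by joining $u$ to $v$ with a new path. They cover the remaining graphs by putting further potentials on the path, and they give another construction based on equitable partitions.

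All of these results depend on the irreducibility, degrees and traces of two factors $P_\pm$ of the characteristic polynomial $P_+P_-P_0$. In~\cite{EKL} each property needs its own argument. The potential is added in two stages, the first to obtain strong cospectrality and the second to obtain irreducibility through interlacing. The traces come from following powers of the potential through matrix products. The degrees after gluing come from a subadditivity lemma for cyclic subspaces and a count of multiplicities in $P_0$. Drazen, Kempton and Lippner~\cite{DKL}, working with fractional revival, shortened the irreducibility step, but still use the factorization, the trace lemma and a lemma on vanishing eigenvectors.

Here all three properties are read off from one formula (Lemma~\ref{lem:formula}). Neither strong cospectrality nor $P_0$ appears, and we do not need interlacing or the characterization of PGST in~\cite{BCGS}. The main result is Theorem~\ref{thm:gluing}, which is the gluing theorem without its hypothesis on the eigenvalue $0$. The other constructions of~\cite{EKL} are Corollary~\ref{cor:equitable} and Theorems~\ref{thm:constant} and~\ref{thm:midpoint}, and its trace criterion is Theorem~\ref{thm:mean}. Two of those other constructions need a qualification. The equitable partition theorem needs an extra hypothesis if edge weights may be negative, and the ``suitably chosen'' constant potential on the path may have to avoid one more value. Section~\ref{sec:examples} shows that the statements are false otherwise.

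The ingredients have a history. The field trace method, and the irreducibility of a polynomial that is linear in the potential with coprime coefficients, come from~\cite{KLY}. Kempton, Sinkovic, Smith and Webb~\cite{KSSW} characterized cospectrality by the Schur complement on $\{u,v\}$, also called the isospectral reduction. R\"ontgen et al.~\cite{Rontgen} used it to compute $P_\pm$ when designing networks with PGST. For strongly cospectral nodes, the partial fraction expansion we use appears in work of Coutinho, Juliano and Spier \cite[Lemma 14]{CJS}. Our contribution is to observe that this expansion gives the coprimality for free and reduces the gluing theorem to counting its poles.

\section{Preliminaries}

Throughout, $M$ is a real symmetric matrix, $u\ne v$ are two of its indices, and $\F$ is a subfield of $\R$. Deleting the rows and columns in a set $S$ gives $M_S$, and $D_S$ is the diagonal $0/1$ matrix indicating $S$. The sum of the roots of a polynomial $P$ is its \emph{trace} $\Tr P$.

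Let $M=\sum\lambda E_\lambda$ be the spectral decomposition. The \emph{support} of a real vector $z$ is $\Lambda(M,z)=\{\lambda:E_\lambda z\neq0\}$. It is the set of poles of
\begin{equation}\label{eq:resolvent}
z^T(xI-M)^{-1}z=\sum_{\lambda\in\Lambda(M,z)}\frac{\|E_\lambda z\|^2}{x-\lambda}.
\end{equation}

\subsection{Cospectral nodes}

Put
\[
z_\pm=\frac{e_u\pm e_v}{\sqrt2},\qquad P_\pm^M(x)=\prod_{\lambda\in\Lambda(M,z_\pm)}(x-\lambda).
\]
Thus $P^M_\pm$ is the minimal polynomial of $M$ relative to $e_u\pm e_v$, as in~\cite{EKL}.

We call $u,v$ \emph{cospectral} when $M_u$ and $M_v$ have the same characteristic polynomial. By Cramer's rule, this means that the $(u,u)$ and $(v,v)$ entries of $(xI-M)^{-1}$ agree. Expanding in powers of $1/x$, it also means that $z_+^TM^kz_-=0$ for all $k\ge0$.

\subsection{Pretty good state transfer}

\begin{lemma}[Kronecker; see {\cite[Theorem 444]{HW}}]\label{lem:kronecker}
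If $\beta_1,\dots,\beta_r\in\R$ are linearly independent over $\mathbb{Q}$ and $\alpha_1,\dots,\alpha_r\in\R$, then there are times $t_n\to\infty$ with $e^{it_n\beta_j}\to e^{i\alpha_j}$ for every $j$.
\end{lemma}

The next result is \cite[Theorem 2.11]{EKL}, without the assumption of strong cospectrality. The proof uses the field trace directly to prescribe the limiting phases.

\begin{theorem}\label{thm:mean}
Let $H$ be real symmetric, and suppose that $P^H_+$ and $P^H_-$ are irreducible polynomials over a field $K\le\R$. If the numbers $m_\pm=\Tr P^H_\pm/\deg P^H_\pm$ are different, then $H$ has PGST between $u$ and $v$.
\end{theorem}

\begin{proof}
Let $K'$ be the field generated over $K$ by the roots of $P^H_+P^H_-$. For $\alpha\in K'$, let $\tau(\alpha)\in K$ be the trace of the $K$-linear map $y\mapsto\alpha y$ on $K'$, divided by $[K':K]$. Then $\tau$ is additive. The characteristic polynomial of this map is a power of the minimal polynomial of $\alpha$, so $\tau(\lambda)=m_\pm$ for every root $\lambda$ of $P^H_\pm$.

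Let $\beta_1,\dots,\beta_r$ be a $\Z$-basis of the additive group generated by the roots, and let $s=\pi/(m_+-m_-)$. Apply Lemma~\ref{lem:kronecker} with $\alpha_j=s\tau(\beta_j)$. By additivity, every root $\lambda$ of $P^H_\pm$ satisfies $e^{it_n\lambda}\to e^{ism_\pm}=\pm\gamma$, where $\gamma=e^{ism_+}$. Hence $e^{it_nH}z_\pm\to\pm\gamma z_\pm$. Adding these two limits gives $e^{it_nH}e_u\to\gamma e_v$.
\end{proof}

\section{Diagonal perturbation}

List $u$ and $v$ first, and write
\[
M=\begin{pmatrix}N&C^T\\ C&B\end{pmatrix},\qquad R(x)=N+C^T(xI-B)^{-1}C,
\]
where $N$ is $2\times2$ and $B=M_{uv}$. Let $Q\in\R$ and $H=M+QD_{uv}$. By block inversion, the first two rows of $(xI-H)^{-1}$ are
\begin{equation}\label{eq:schur}
\bigl((x-Q)I-R(x)\bigr)^{-1}\begin{pmatrix}I&\ C^T(xI-B)^{-1}\end{pmatrix}.
\end{equation}
An invertible $2\times2$ matrix has equal diagonal entries exactly when its inverse does. Taking $Q=0$, we recover the criterion of~\cite{KSSW}: \emph{$u,v$ are cospectral for $M$ if and only if the diagonal entries of $R$ agree.}

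Regard $z_\pm$ also as vectors in $\R^2$, and define
\[
a_\pm=z_\pm^TNz_\pm,\qquad \Theta_\pm=\Theta_\pm(M)=\Lambda(B,Cz_\pm),\qquad T_\pm(x)=\prod_{\theta\in\Theta_\pm}(x-\theta).
\]
Applying \eqref{eq:resolvent} to $B$ gives
\[
r_\pm(x):=z_\pm^TR(x)z_\pm=a_\pm+\sum_{\theta\in\Theta_\pm}\frac{b^\pm_\theta}{x-\theta}\qquad\text{with all }b^\pm_\theta>0.
\]

\begin{lemma}\label{lem:formula}
If $u,v$ are cospectral for $M$, then for every real $Q$,
\[
P^H_\pm=(x-Q-r_\pm)\,T_\pm=P^M_\pm-QT_\pm .
\]
This polynomial is coprime to $T_\pm$, and
\begin{equation}\label{eq:degtr}
\deg P^H_\pm=1+|\Theta_\pm|,\qquad \Tr P^H_\pm=Q+a_\pm+\sum_{\theta\in\Theta_\pm}\theta .
\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is symmetric with equal diagonal entries, $Rz_\pm=r_\pm z_\pm$. So \eqref{eq:schur} gives
\[
z_\pm^T(xI-H)^{-1}z_\pm=\frac1{x-Q-r_\pm}=\frac{T_\pm}{(x-Q-r_\pm)\,T_\pm}.
\]
The last denominator is a monic polynomial. It does not vanish at any $\theta\in\Theta_\pm$, because $b_\theta^\pm\neq0$. The fraction is therefore in lowest terms, and by \eqref{eq:resolvent} its denominator is $P^H_\pm$. The case $Q=0$ gives $P^M_\pm$. Finally, $P^H_\pm$ has the same two leading terms as $(x-Q-a_\pm)T_\pm$, which proves \eqref{eq:degtr}.
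\end{proof}

\begin{theorem}\label{thm:criterion}
Let $M$ have entries in $\F$, let $u,v$ be cospectral, and let $Q\in\R$ be transcendental over $\F$. If $P^M_+$ and $P^M_-$ differ in degree or in trace, then $H=M+QD_{uv}$ has PGST between $u$ and $v$.
\end{theorem}

\begin{proof}
Adjoin the eigenvalues of $M$ and $B$ to $\F$. Then $P^M_\pm,T_\pm\in\F[x]$, and $Q$ is still transcendental. The polynomial $P^M_\pm(x)-yT_\pm(x)$ is linear in $y$ with coprime coefficients, so it is irreducible in $\F[x,y]$. By Gauss's lemma, $P^H_\pm$ is irreducible over $\F(Q)$. Since $Q\notin\F$, the two numbers
\[
m_\pm=\frac{Q+\Tr P^M_\pm}{\deg P^M_\pm}
\]
can agree only if both the degrees and the traces agree. Now apply Theorem~\ref{thm:mean}.
\end{proof}

\section{Constructions}

It remains to make the traces or the degrees different. The main result, Theorem~\ref{thm:gluing}, does not depend on Section~\ref{sec:equitable}.

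\subsection{Equitable partitions}\label{sec:equitable}

The traces can be separated by a potential at a third node $w$ that has the same walk counts to $u$ and to $v$. Such nodes are called even walk singlets in~\cite{Morfonios}.

\begin{theorem}\label{thm:third}
Let $M$ have entries in $\F$, and let $u,v$ be cospectral. Suppose that $e_w^TM^kz_-=0$ for all $k\geq0$ and that $e_w^TM^kz_+\ne0$ for some $k$. If $Q,Q'\in\R$ are algebraically independent over $\F$, then $M+QD_{uv}+Q'D_w$ has PGST between $u$ and $v$.
\end{theorem}

\begin{proof}
Let $M'=M+Q'D_w$. By induction, $(M')^kz_-=M^kz_-$ for all $k$. So $u,v$ are cospectral for $M'$, and $P^{M'}_-=P^M_-$, whose trace is algebraic over $\F$.

Let $\lambda$ be an eigenvalue of $M'$ that is transcendental over $\F$, and let $y$ be an eigenvector for it. Then $(\lambda I-M)y=Q'y(w)e_w$, so $y$ is a multiple of $(\lambda I-M)^{-1}e_w$. In particular, $\lambda$ is simple. The function $(e_u+e_v)^T(xI-M)^{-1}e_w\in\F(x)$ is nonzero by hypothesis, so it does not vanish at $\lambda$. Thus $z_+^Ty\ne0$, and $\lambda$ is a root of $P^{M'}_+$.

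It follows that $\Tr M'-\Tr P^{M'}_+$ is a sum of eigenvalues algebraic over $\F$. Since $\Tr M'=Q'+\Tr M$, the trace of $P^{M'}_+$ is transcendental over $\F$. Apply Theorem~\ref{thm:criterion} to $M'$ over $\F(Q')$.
\end{proof}

A partition of the indices is \emph{equitable} if each block of $M$ that it determines has constant row sums. The following is \cite[Corollary 4.3]{EKL}, together with a corrected form of \cite[Theorem 4.2]{EKL}.

\begin{corollary}\label{cor:equitable}
Let $M$ have entries in $\F$ and an equitable partition with $\{u,v\}$ and $\{w\}$ among its parts. Suppose that $M^k(w,u)\ne0$ for some $k$, as is always the case for a connected graph with positive edge weights and any potential. If $Q,Q'\in\R$ are algebraically independent over $\F$, then $M+QD_{uv}+Q'D_w$ has PGST between $u$ and $v$.
\end{corollary}

\begin{proof}
The vectors that are constant on each part form an $M$-invariant space. It contains $z_+$ and $e_w$ and is orthogonal to $z_-$. Hence $z_+^TM^kz_-=e_w^TM^kz_-=0$ and $e_w^TM^kz_+=\sqrt2\,M^k(w,u)$ for all $k$, so Theorem~\ref{thm:third} applies. For a connected graph with positive weights, $M+cI$ is nonnegative for large $c$, and some power of it has a positive $(w,u)$ entry. So the numbers $M^k(w,u)$ cannot all vanish.
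\end{proof}

\subsection{Gluing}

Let $G$ be a graph with cospectral nodes $u,v$. We identify graphs with their matrices and allow any edge weights and potentials in $\F$; for an ordinary graph, take $\F=\mathbb{Q}$. For $q\ge2$, let $G_q$ be obtained by joining $u$ to $v$ with a new path of $q$ edges.

\begin{theorem}\label{thm:gluing}
There is an integer $L\geq1$ such that, for every real $Q$ transcendental over $\F$, the potential $Q$ on $u$ and $v$ induces PGST between them
\begin{enumerate}
\item in $G$, and in every $G_q$ with $q\equiv1\pmod{2L}$, if $\deg P^G_+\ne\deg P^G_-$;
\item in every $G_q$ with $q\equiv0\pmod{2L}$, if $\deg P^G_+=\deg P^G_-$.
\end{enumerate}
In particular, it always induces PGST in $G_q$ for infinitely many $q$.
\end{theorem}

We first find the poles contributed by the path. Let $G_{q,c}$ be $G_q$ with a potential $c$ added at all $q+1$ nodes of the path, so that $G_{q,0}=G_q$. Put
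\[
\Gamma_+=\{2\cos(j\pi/q):0<j<q,\ j\text{ odd}\},\qquad
\Gamma_-=\{2\cos(j\pi/q):0<j<q,\ j\text{ even}\}.
\]

\begin{lemma}\label{lem:union}
The nodes $u,v$ are cospectral in $G_{q,c}$, and $\Theta_\pm(G_{q,c})=\Theta_\pm(G)\cup(c+\Gamma_\pm)$.
\end{lemma}

\begin{proof}
The matrix $B$ of $G_{q,c}$ is block diagonal, with one block for $G\setminus\{u,v\}$ and one for the interior of the path. So $R$ is the sum of the corresponding matrices for $G$ and for the path. Both have equal diagonal entries, the second by reflection. This proves cospectrality.

The support of $Cz_\pm$ is the union of its supports in the two blocks. The path block has the distinct eigenvalues $c+2\cos(j\pi/q)$ for $0<j<q$, with eigenvectors $(\sin(jk\pi/q))_{k=1}^{q-1}$. The component of $Cz_\pm$ in this block is $(e_1\pm e_{q-1})/\sqrt2$. Its inner product with the $j$th eigenvector is $(1\mp(-1)^j)\sin(j\pi/q)/\sqrt2$, so its support is $c+\Gamma_\pm$.
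\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
There are finitely many rationals $\rho\in(0,1)$ for which $2\cos(\rho\pi)$ is an eigenvalue of $G\setminus\{u,v\}$. Let $L$ be a common denominator for them, with $L=1$ if there are none. For $0<j<q$, the number $2\cos(j\pi/q)$ can then lie in $\Theta_+(G)\cup\Theta_-(G)$ only if $q\mid jL$. Write $n_\pm=|\Theta_\pm(G)|=\deg P^G_\pm-1$. By \eqref{eq:degtr} and Theorem~\ref{thm:criterion}, it suffices to show that $|\Theta_+|\ne|\Theta_-|$ for each graph in the statement.

Suppose $n_+\ne n_-$. This settles $G$ itself. If $q\equiv1\pmod{2L}$, then $q\nmid jL$ for $0<j<q$. Both unions in Lemma~\ref{lem:union} are therefore disjoint, and the sizes $|\Theta_\pm(G_q)|=n_\pm+(q-1)/2$ are different.

Suppose $n_+=n_-$. If $2L\mid q$, then $q\nmid jL$ for odd $j$. The union for the sign $+$ is therefore disjoint, and
\[
|\Theta_+(G_q)|=n_++\frac q2>n_-+\frac q2-1\ge|\Theta_-(G_q)|.\qedhere
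\]
\end{proof}

If potentials are allowed on the path, then every even length works. The next two results correspond to \cite[Theorems 4.12 and 4.13]{EKL}.

\begin{theorem}\label{thm:constant}
Let $q\ge2$ be even, and choose $c\in\R$ so that $c+(\Gamma_+\cup\Gamma_-)$ contains no eigenvalue of $G\setminus\{u,v\}$. If $\deg P^G_-=\deg P^G_++1$, require also that $c\ne\Tr P^G_--\Tr P^G_+$. Then $G_{q,c}+QD_{uv}$ has PGST between $u$ and $v$ for every real $Q$ transcendental over $\F(c)$.
\end{theorem}

Only finitely many values of $c$ are excluded, so $c$ can be taken rational.

\begin{proof}
Both unions in Lemma~\ref{lem:union} are disjoint. Since $q$ is even, $|\Gamma_+|=|\Gamma_-|+1$, and each of $\Gamma_\pm$ is symmetric about $0$. Passing from $G$ to $G_{q,c}$ adds $c$ to both $a_+$ and $a_-$. By \eqref{eq:degtr}, it therefore adds $1$ to $\deg P_+-\deg P_-$ and $c$ to $\Tr P_+-\Tr P_-$. By the choice of $c$, the new differences are not both zero, and Theorem~\ref{thm:criterion} applies.
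\end{proof}

\begin{theorem}\label{thm:midpoint}
Let $q\ge2$ be even, let $w$ be the midpoint of the new path, and let $Q,Q'\in\R$ be algebraically independent over $\F$. Then $G_q+QD_{uv}+Q'D_w$ has PGST between $u$ and $v$.
\end{theorem}

\begin{proof}
Take $M=G_q$, for which $u,v$ are cospectral by Lemma~\ref{lem:union}. By \eqref{eq:schur},
\[
z_\pm^T(xI-M)^{-1}e_w=\frac{(Cz_\pm)^T(xI-B)^{-1}e_w}{x-r_\pm(x)}.
\]
The numerator involves only the path block of $B$. For the sign $-$ it vanishes by reflection. For the sign $+$ it is nonzero, since up to a factor $\sqrt2$ its expansion in $1/x$ counts walks from $w$ to the ends of that block. So Theorem~\ref{thm:third} applies.
\end{proof}

\section{Examples, discussion, and further questions}\label{sec:examples}

The first example lies outside the gluing theorem of~\cite{EKL}.

\begin{example}
Take a path $p_0p_1\cdots p_7$ and attach a leaf to $p_5$. The nodes $u=p_3$ and $v=p_6$ are cospectral, and \cite[Example 5.2]{EKL} handles this tree with extra potentials on the glued path. Deleting $u,v$ leaves two three-node paths and an isolated node, with eigenvalues $0,\pm\sqrt2$. The component $p_0p_1p_2$ already puts all three numbers into both $\Theta_+$ and $\Theta_-$. We are in the second case of Theorem~\ref{thm:gluing}, with $L=4$. Thus a transcendental potential on $u,v$ alone induces PGST in $G_q$ whenever $8\mid q$.
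\end{example}

The next two examples explain the qualifications mentioned in the introduction.

\begin{example}
In \cite[Theorem 4.2]{EKL}, connectivity is assumed in place of our condition that $M^k(w,u)\neq0$ for some $k$. With negative weights this is not enough. On the nodes $u,v,w,f,g,h$, give the edges $uh,vh$ weight $\sqrt2$, the edges $uf,vg,wf,wg$ weight $1$, and the edges $ug,vf$ weight $-1$. This graph is connected, and the partition $\{u,v\},\{w\},\{f,g\},\{h\}$ is equitable. The matrix $H=M+QD_{uv}+Q'D_w$ acts as $\left(\begin{smallmatrix}Q&2\\2&0\end{smallmatrix}\right)$ on each of the orthonormal pairs $(z_+,e_h)$ and $(z_-,(e_f-e_g)/\sqrt2)$. Hence, for all $t,Q,Q'$,
\[
2e^{itH}(u,v)=z_+^Te^{itH}z_+-z_-^Te^{itH}z_-=0 .
\]
In general, if our condition fails in Corollary~\ref{cor:equitable}, then the potential at $w$ has no effect on the walk started at $u$.
\end{example}

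\begin{example}
Take two disjoint triangles, one containing $u$ and the other $v$. Form $G$ by joining $u$ to $v$ with an edge and also with a path of three edges. Then $G\setminus\{u,v\}$ consists of three disjoint edges, and
\[
\Theta_+(G)=\{1\},\qquad\Theta_-(G)=\{1,-1\},\qquad a_\pm=\pm1 .
\]
For $q=2$, the value $c=-3$ meets the first requirement of Theorem~\ref{thm:constant} but not the second. For $H=G_{2,-3}+QD_{uv}$, formula \eqref{eq:degtr} shows that both $P^H_\pm$ are cubics of trace $Q-4$. The parity obstruction of \cite[Example 5.3]{EKL} now rules out PGST for every $Q$. Indeed, PGST would give times $t_n$ and a number $\gamma$ of modulus $1$ with $e^{it_nH}z_\pm\to\pm\gamma z_\pm$. Then $e^{it_n\lambda}\to\pm\gamma$ for each root $\lambda$ of $P^H_\pm$, so $e^{it_n(Q-4)}$ would tend to both $\gamma^3$ and $-\gamma^3$.
\end{example}

The last argument applies whenever $P^M_+$ and $P^M_-$ have the same trace and the same odd degree. Together with Theorem~\ref{thm:criterion}, it decides whether a transcendental potential on a cospectral pair induces PGST, except when the traces agree and the degrees are equal and even. It would be interesting to settle that case in terms of the functions $r_\pm$.

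\end{document}
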